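\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An algebraicity criterion for the growth of random heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ballistic deposition on a finite graph $G$ is a random growth process that arises in statistical physics, the theory of trace monoids and the analysis of parallel systems. Pieces fall on the vertices of $G$ at prescribed rates and pile into a heap, whose height grows at a deterministic speed. We determine the graphs for which this speed is an algebraic function of the rates: they are exactly those with no induced tree on four vertices. For the star on four vertices, we show that the speed is a transcendental number for every choice of positive algebraic rates, which proves a conjecture of Braun. The path on four vertices is treated by a $q$-difference equation, which yields an expansion of its speed with poles at roots of unity of every order at least three.
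\end{abstract}

\section{Introduction}\label{se:intro}

Let $G$ be a finite simple graph with vertex set $V$, and let $\lambda=(\lambda_v)_{v\in V}$ be a vector of positive {\em rates} with sum $\sigma$. Each vertex $v$ carries a height $h_v$, initially $0$, and receives {\em pieces} at the times of an independent Poisson process of rate $\lambda_v$. A piece arriving at $v$ replaces $h_v$ by
$$
1+\max\{h_u:\ u=v \text{ or } u \text{ is adjacent to } v\}.
$$
We write $H(t)$ for the largest height at time $t$. The limit
$$
\gamma_G(\lambda)=\lim_{t\to\infty} H(t)/t
$$
exists almost surely and is not random. We call it the {\em growth rate}, and denote it by $\gamma(G)$ when all rates equal $1$.

When $G$ is a path or a cycle, this process is ballistic deposition on a strip or a cylinder. In general the pieces form a {\em heap} in the sense of Viennot \cite{Vi}, or equivalently an element of the trace monoid in which nonadjacent vertices commute. The height is the length of the Cartier--Foata normal form \cite{CF}, so $\sigma/\gamma_G$ is the speedup gained by running a random sequence of tasks in parallel. The ratio $\gamma_G/\sigma$ is also the Lyapunov exponent of a product of random $(\max,+)$ matrices \cite{GM}.

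The growth rate has been studied from each of these points of view. Saheb introduced it as a measure of concurrency \cite{Sa}, and he and Brilman \cite{Bri} computed it for some small monoids. Baccelli and Hong gave series expansions of $(\max,+)$ Lyapunov exponents \cite{BH}. Vershik, Nechaev and Bikbov related heaps on a strip to braid groups \cite{VNB}, and Atar, Athreya and Kang bounded the growth rate of a strip \cite{AAK}. Braun obtained exact algebraic values of $\gamma(G)$ for several graphs, and conjectured that $\gamma(S_4)$ is transcendental, where $S_4$ is the star with three leaves \cite[Section 3]{Br}.

Krob, Mairesse and Michos proved that the analogous constant is always algebraic when all heaps with a given number of pieces are equally likely \cite{KMM}. In the model above, by contrast, algebraic answers have been regarded as exceptional. We know of no graph, however, for which either the number $\gamma(G)$ or the function $\gamma_G$ had been proved not to be algebraic. Our main results settle Braun's conjecture and identify all of the exceptions for the function $\gamma_G$. We say that $\gamma_G$ is {\em algebraic} if some nonzero real polynomial $P$ satisfies $P(\lambda,\gamma_G(\lambda))=0$ for all positive $\lambda$.

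\vspace{.1in}
\noindent{\bf Theorems \ref{thm:star} and \ref{thm:criterion}}
{\em The number $\gamma_{S_4}(\lambda)$ is transcendental whenever the four rates are positive algebraic numbers. For an arbitrary graph $G$, the function $\gamma_G$ is algebraic if and only if no four vertices of $G$ induce a tree.}
\vspace{.1in}

In particular, no algebraic formula in the rates gives the growth rate of a strip of width four or more (Corollary~\ref{cor:strips}).

There are two trees on four vertices, and they call for different methods. For the star, we write the growth rate as a period of an elliptic curve and apply W\"ustholz's analytic subgroup theorem \cite{Wu}. For the path, we show that the Taylor coefficients of the growth rate have infinitely many distinct poles (Theorem~\ref{thm:poles}). The use of such poles as an obstruction to solvability is due to Guttmann and Enting \cite{GE}; see also Rechnitzer \cite{Re}.

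We state the theorems in Section~\ref{se:theorems}, and collect the facts we need about heaps, algebraic functions and periods in Section~\ref{se:background}. Section~\ref{se:proofs} contains the proofs of the main theorems, apart from the analysis of the path, which occupies Section~\ref{se:path}.

\section{Algebraicity Theorems}\label{se:theorems}

We begin with the graphs whose growth rates have a closed form.

\begin{defi}
A graph is {\em paired} if its vertex set is a disjoint union of sets $L_1,R_1,\dots,L_k,R_k$, with each $L_i$ nonempty, such that two distinct vertices are nonadjacent exactly when one lies in some $L_i$ and the other in the corresponding $R_i$.
\end{defi}

The following formula comes from the same kind of computation as the known exact values \cite{Sa,Bri,Br}. It supplies the easy direction of our criterion.

\begin{thm}[$G$ paired]\label{thm:paired}
Let $G$ be connected and paired, and let $a_i$ and $b_i$ be the total rates of $L_i$ and $R_i$. Then
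\begin{equation}\label{eq:paired}
\gamma_G(\lambda)=\frac{\sigma}{2}+\sum_{i=1}^k\frac{(a_i+b_i)\sigma-4a_ib_i}{2\sqrt{\sigma^2-4a_ib_i}}.
\end{equation}
\end{thm}

\begin{example}
Let all rates equal $1$. For the path on three vertices, the pairs $(a_i,b_i)$ are $(1,1)$ and $(1,0)$, so the growth rate is $2+1/\sqrt5$. For the cycle on four vertices, both pairs are $(1,1)$, and the growth rate is $2+2/\sqrt3$.
\end{example}

Attaching a third leaf to the center of the first of these graphs changes the arithmetic nature of the answer.

\begin{thm}[$G$ the star]\label{thm:star}
If the four rates are positive algebraic numbers, then $\gamma_{S_4}(\lambda)$ is transcendental.
\end{thm}

\begin{coro}[Braun's conjecture]\label{cor:braun}
The number $\gamma(S_4)$ is transcendental. So is $\gamma(G)$ for every graph $G$ obtained from $S_4$ by substituting a nonempty clique for each vertex.
\end{coro}

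\begin{proof}
Substituting a clique of $k$ vertices of rate $1$ for $v$ has the same effect on $H(t)$ as setting $\lambda_v=k$.
\end{proof}

We now allow $G$ to be arbitrary.

\begin{thm}[$G$ arbitrary]\label{thm:criterion}
The following conditions on a finite graph $G$ are equivalent:
\begin{enumerate}
\item The function $\gamma_G$ is algebraic.
\item No four vertices of $G$ induce a star or a path.
\item Every connected component of $G$ is paired.
\end{enumerate}
\end{thm}

\begin{coro}\label{cor:strips}
For a tree on $n$ vertices, and in particular for a strip of width $n$, the function $\gamma_G$ is algebraic if and only if $n\leq 3$. For a cycle on $n$ vertices, it is algebraic if and only if $n\leq4$.
\end{coro}

Theorem~\ref{thm:criterion} is a statement about functions. It does not decide whether the single number $\gamma(G)$ is transcendental when $G$ is the path on four vertices.

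The main work in Theorem~\ref{thm:criterion} lies in the following description of the growth rate of that path, proved in Section~\ref{se:path}.

\begin{thm}\label{thm:poles}
Let $\gamma(a,b,c,d)$ be the growth rate of the path on four vertices, with rates $a,b,c,d$ in order along the path. Then $\gamma(a,b,c,1)$ extends holomorphically to a neighborhood of $(\frac1{10},0,0)$ in $\IC^3$. In the expansion
$$
\gamma(q,\eps,-\eps,1)=\sum_{n\geq0}\gamma_n(q)\,\eps^n
$$
of this extension, each $\gamma_n$ is a rational function of $q$. For every $\ell\geq3$, the function $\gamma_{2\ell+1}$ has a pole at each primitive $\ell$th root of unity.
\end{thm}

\section{Background and Notation}\label{se:background}

\subsection{Heaps, heights, and runs}

Listing the vertices in the order in which they receive pieces gives a word whose letters are independent, and equal to $v$ with probability $\lambda_v/\sigma$. A {\em chain} is a subsequence of this word in which consecutive letters are equal or adjacent in $G$. By induction on the number of pieces, $H(t)$ is the length of a longest chain among the pieces arriving in $[0,t]$.

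The length of a longest chain is subadditive in the time interval, so Kingman's theorem \cite{Ki} shows that $\gamma_G$ exists and that
\begin{equation}\label{eq:inf}
\gamma_G(\lambda)=\inf_{t>0}\ \IE H(t)/t.
\end{equation}
The function $\gamma_G$ is homogeneous of degree one, and is the maximum of the growth rates of the components of $G$.

\begin{lemm}\label{le:limit}
As $\lambda_v$ decreases to $0$, the growth rate $\gamma_G$ tends to $\gamma_{G-v}$.
\end{lemm}

\begin{proof}
For each $t$, the expectation $\IE H(t)$ is continuous and nondecreasing in $\lambda_v\geq0$. The limit is therefore an infimum over $\lambda_v$, which commutes with the infimum in \eqref{eq:inf}.
\end{proof}

Each piece raises $H$ by $0$ or $1$. Suppose a positive recurrent Markov chain records the set of vertices at which the next piece would raise $H$. By the ergodic theorem, $\gamma_G$ is then the stationary expectation of the total rate of this set.

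\begin{lemm}\label{le:run}
Consider three disjoint sets of vertices with total rates $a\geq0$, $b\geq0$ and $s>0$. Let $D$ be the number of letters from the first set minus the number from the second, counted before the first letter from the third. Put
$$
\Delta=\sqrt{(a+b+s)^2-4ab},\qquad \tau=(a+b+s+\Delta)/2.
$$
Then for $j\geq0$,
$$
\IP(D=j)=\frac s\Delta\Big(\frac a\tau\Big)^j \qquad\text{and}\qquad \IP(D=-j)=\frac s\Delta\Big(\frac b\tau\Big)^j .
$$
\end{lemm}

\begin{proof}
On the circle $|z|=1$ we have
$$
\IE z^D=\frac{s}{a+b+s-az-b/z}=\frac{s}{\tau(1-az/\tau)(1-b/(\tau z))}.
$$
Expand both geometric series, and use $\tau-ab/\tau=\Delta$.
\end{proof}

\subsection{Algebraic functions: basic properties}\label{sse:algebraic}

Polynomial relations may be restricted to a hyperplane $\{L=0\}$. Indeed, suppose $P(\lambda,f(\lambda))=0$ with $P\neq0$, and divide $P$ by the largest possible power of $L$. The quotient gives a relation off the hyperplane, and hence at each point of the hyperplane where $f$ is a limit of its values off the hyperplane. Its restriction to $\{L=0\}$ is a nonzero polynomial. Together with Lemma~\ref{le:limit}, this gives the following.

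\begin{coro}\label{cor:induced}
If $\gamma_G$ is algebraic, then so is the growth rate of every nonempty induced subgraph of $G$.
\end{coro}

We also use a standard form of Eisenstein's theorem.

\begin{lemm}\label{le:eisenstein}
Let $F=\sum F_n(q)\eps^n\in\IC(q)[[\eps]]$ be algebraic over $\IC(q,\eps)$. Then the poles of all the $F_n$ lie in a single finite set.
\end{lemm}

\begin{proof}
Let $P\in\IC[q,\eps][y]$ be a nonzero polynomial of least degree in $y$ with $P(F)=0$. Then $P'(F)=\delta(q)\eps^k+O(\eps^{k+1})$ for some $k$ and some $\delta\neq0$. For $n>k$, let $F_{<n}$ be the sum of the terms of $F$ of degree less than $n$. Taylor's formula gives
$$
P(F_{<n})=-P'(F)(F-F_{<n})+O(\eps^{2n}).
$$
Comparing coefficients of $\eps^{n+k}$ shows that $\delta F_n$ is a polynomial in $q,F_0,\dots,F_{n-1}$. Thus every pole in $\IC$ of any $F_n$ is a zero of $\delta$ or a pole of one of $F_0,\dots,F_k$.
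\end{proof}

\subsection{Periods of elliptic curves}

\begin{thm}[\cite{Wu}, \cite{HW}, Analytic Subgroup Theorem]\label{thm:ast}
Let $\mathcal G$ be a connected commutative algebraic group over $\Qbar$, and let $w\in\operatorname{Lie}\mathcal G\otimes\IC$ satisfy $\exp(w)\in\mathcal G(\Qbar)$. The smallest $\Qbar$-subspace of $\operatorname{Lie}\mathcal G$ whose complexification contains $w$ is the Lie algebra of a connected algebraic subgroup of $\mathcal G$.
\end{thm}

\begin{lemm}\label{le:periods}
Let $E$ be a smooth projective curve of genus one over $\Qbar$, with a nonzero regular differential $\omega$. Let $\xi$ be a differential on $E$ over $\Qbar$ whose poles are simple and have real residues. Suppose that some loop $\delta$ avoiding the poles satisfies
$$
\int_\delta\omega\neq0\qquad\text{and}\qquad \nu:=\frac1{2\pi i}\int_\delta\xi\in\Qbar .
$$
Then the integral of $\xi$ over every loop avoiding the poles lies in $i\IR$.
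\end{lemm}

\begin{proof}
Let $D$ be the set of poles, and $J$ the generalized Jacobian of $E$ with modulus $D$ \cite[Chapter V]{Se}. The group $J$ is an extension of $E$ by a torus. The inclusion of $E\setminus D$ in $E$ lifts to a map $E\setminus D\to J$, and $\xi$ is the pullback of an invariant form on $J$, which we also denote by $\xi$. The image of $\delta$ in $J$ determines a vector $w$ with $\exp(w)$ the identity and $\xi(w)=2\pi i\nu$. The image of $w$ in $\operatorname{Lie}E\otimes\IC$ is nonzero, since $\int_\delta\omega\neq0$.

Let $\mathcal G=J\times\mathbb G_m$, with coordinate $z$ on the second factor. The invariant form $\xi-\nu\,dz/z$ is defined over $\Qbar$ and vanishes on $(w,2\pi i)$. By Theorem~\ref{thm:ast}, it vanishes on a connected algebraic subgroup $\mathcal H$ whose complex Lie algebra contains $(w,2\pi i)$. This subgroup maps onto $E$, so $\mathcal G/\mathcal H$ is a torus. The form descends to this torus, and is therefore a linear combination of logarithmic differentials of characters.

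Pulling back to $E\setminus D$, we obtain $\xi=\sum_j c_j\,df_j/f_j$ for rational functions $f_j$ with divisors supported on $D$. After passing to a basis of the group that they generate modulo constants, we may assume that their divisors are linearly independent. The divisor $\sum c_j\operatorname{div}f_j$ lists the residues of $\xi$, so every $c_j$ is real. The periods of $df_j/f_j$ lie in $2\pi i\mathbb Z$, and the lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{se:proofs}

We treat paired graphs first and then the star. Theorem~\ref{thm:criterion} follows from these two cases and Theorem~\ref{thm:poles}.

\begin{proof}[Proof of Theorem~\ref{thm:paired}]
If $k=1$, then $G$ is complete and both sides of \eqref{eq:paired} equal $\sigma$. Assume $k\geq2$, fix $i$, and write $a=a_i$, $b=b_i$ and $s=\sigma-a-b$.

Consider the longest final segment of the word that uses only letters of $L_i\cup R_i$; it may be empty. The piece just before this segment lies above all earlier pieces at $L_i\cup R_i$. At that moment the largest height is thus attained outside $L_i\cup R_i$, and the segment builds two separate towers on top of it, one for $L_i$ and one for $R_i$. Let $D$ be the difference of their sizes. The next piece raises $H$ at a vertex of $L_i$ exactly when $D\geq0$, and at a vertex of $R_i$ exactly when $D\leq0$.

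Reading the word backwards, we see that the stationary law of $D$ is given by Lemma~\ref{le:run}. Since $s\tau=(\tau-a)(\tau-b)$, the vertices of $L_i\cup R_i$ contribute
$$
\frac s\Delta\left(\frac{a\tau}{\tau-a}+\frac{b\tau}{\tau-b}\right)=\frac{(a+b)\tau-2ab}{\Delta}=\frac{a+b}2+\frac{(a+b)\sigma-4ab}{2\Delta}
$$
to the growth rate. Summing over $i$ gives \eqref{eq:paired}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $s$ be the rate of the center and $\lambda_1,\lambda_2,\lambda_3$ the rates of the leaves. Let $U_i$ be the number of pieces at the $i$th leaf between two consecutive pieces at the center. Each such cycle raises the height by $1+\max_iU_i$, so
\begin{equation}\label{eq:renewal}
\gamma_{S_4}=s\big(1+\IE\max_i U_i\big),\qquad \IE\, z_1^{U_1}z_2^{U_2}z_3^{U_3}=\frac sK,
\end{equation}
where $K=\sigma-\lambda_1z_1-\lambda_2z_2-\lambda_3z_3$. Put $D_i=U_i-U_3$, and write $x^+=\max(x,0)$. Then
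$$
\max_iU_i=U_3+D_1^++D_2^+-\min(D_1^+,D_2^+).
$$
We have $\IE U_3=\lambda_3/s$, and $\IE D_i^+$ is algebraic by Lemma~\ref{le:run}. It remains to show that $\IE\min(D_1^+,D_2^+)$ is transcendental.

We write this number as an integral over the zero set of $K$, a device familiar from the theory of planar random walks \cite{FIM}. Set $z_3=1/(z_1z_2)$ and $\Pi=(1-z_1)(1-z_2)(1-z_3)$. For $|z_1|,|z_2|>1$,
$$
\sum_{j,k\geq1}\min(j,k)\,z_1^{-j}z_2^{-k}=\frac1\Pi .
$$
Choose $r>1$ with $\lambda_1r+\lambda_2r+\lambda_3r^{-2}<\sigma$. Then
$$
\IE\min(D_1^+,D_2^+)=\frac{s}{(2\pi i)^2}\oint_{|z_1|=r}\oint_{|z_2|=r}\frac{1}{\Pi K}\,\frac{dz_2}{z_2}\frac{dz_1}{z_1}.
$$
Fix $z_1$. By Rouch\'e's theorem, the quadratic $z_2K$ has exactly one root outside $|z_2|=r$. The zeros of $\Pi$ lie inside this circle, and there is no residue at infinity. Taking the residue at the outer root gives
\begin{equation}\label{eq:period}
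\IE\min(D_1^+,D_2^+)=\frac s{2\pi i}\int_\delta\frac\omega\Pi,\qquad \omega=\frac{dz_1}{z_1(\lambda_2z_2-\lambda_3z_3)},
\end{equation}
where $\delta$ is a loop on the curve $\{K=0,\ z_1z_2z_3=1\}$. The same calculation without $\Pi$ gives $\frac s{2\pi i}\int_\delta\omega=\IP(U_1=U_2=U_3)>0$.

The projective closure $E$ of this curve is a plane cubic. It is smooth because $\sigma^3>27\lambda_1\lambda_2\lambda_3$, and the Poincar\'e residue $\omega$ is a real differential on $E$ with no zeros or poles. At each of the three points at infinity, one coordinate tends to $0$ and the other two to $\infty$, so $1/\Pi$ vanishes there. If $z_1=1$, then
$$
\lambda_2z_2+\lambda_3/z_2=\lambda_2+\lambda_3+s,
$$
which has two distinct positive solutions $z_2$, neither equal to $1$. The cases $z_2=1$ and $z_3=1$ are symmetric. Hence $\omega/\Pi$ has six simple poles, all at points with positive coordinates, and its residues are real.

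The points with positive coordinates form an open and closed subset of $E(\IR)$. Its complement contains the points at infinity, and so contains a component $\Gamma$ of $E(\IR)$, which is a circle. At a finite point of $\Gamma$ two coordinates are negative, and the third satisfies $\lambda_iz_i>\sigma$, so that $z_i>1$. Thus $\Pi<0$ at these points, and $\int_\Gamma\omega/\Pi$ is a nonzero real number. By Lemma~\ref{le:periods}, the number \eqref{eq:period} is not algebraic.
\end{proof}

\begin{example}
For unit rates we can give a real integral. A piece raises $H$ if it falls on the center, or on a leaf that has received the most pieces since the last piece at the center. Therefore
$$
\gamma(S_4)=2+3\,\IP(U_1=U_2>U_3)+2\,\IP(U_1=U_2=U_3).
$$
The probability that $U_1=U_2=U_3+j$ is the coefficient of $u^{-j}$ in the expansion of $((4-u)^2-4/u)^{-1/2}$ on $|u|=1$. Let $u_0=0.29072\ldots$ be the least root of $u(4-u)^2=4$. Shrinking the circle to the cut $[0,u_0]$ and summing over $j\geq0$ gives
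$$
\gamma(S_4)=2+\frac1\pi\int_0^{u_0}\frac{(2+u)\,du}{(1-u)\sqrt{4u-u^2(4-u)^2}}=2.7244\ldots
$$
\end{example}

\begin{coro}\label{cor:starfunction}
The function $\gamma_{S_4}$ is not algebraic.
\end{coro}

\begin{proof}
Suppose that it is. By homogeneity, it satisfies a nonzero polynomial relation on $\{\sigma=1\}$. There \eqref{eq:renewal} expresses it as a power series in $\lambda_1,\lambda_2,\lambda_3$ with integer coefficients, convergent for $|\lambda_1|+|\lambda_2|+|\lambda_3|<1$. The coefficients of a relation of given degree are thus the solutions of a system of rational linear equations, so there is a nonzero relation over $\mathbb Q$. At a general rational point, this relation contradicts Theorem~\ref{thm:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose the growth rate $\gamma$ of the path on four vertices is algebraic. By homogeneity, so is $\gamma(a,b,c,1)$, and the relation persists for the holomorphic extension in Theorem~\ref{thm:poles}. Restricting to the hyperplane $b+c=0$ as in Section~\ref{sse:algebraic}, we find that $\sum\gamma_n(q)\eps^n$ is algebraic over $\IC(q,\eps)$. Lemma~\ref{le:eisenstein} then contradicts Theorem~\ref{thm:poles}. By Corollaries~\ref{cor:induced} and \ref{cor:starfunction}, it follows that (1) implies (2).

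Assume (2), with $G$ connected and $|V|\geq2$. By a theorem of Seinsche \cite{Sei}, if a graph on at least two vertices has no induced path on four vertices, then either it or its complement is disconnected. The complement of $G$ therefore has components $V_1,\dots,V_k$ with $k\geq2$, and each $V_i$ with at least two vertices induces a disconnected subgraph of $G$. No three vertices of $V_i$ are pairwise nonadjacent, as they would form a star with any vertex outside $V_i$. Hence $V_i$ is a single vertex or induces a disjoint union of two cliques, and $G$ is paired. Thus (2) implies (3).

Finally, (3) implies (1) by Theorem~\ref{thm:paired}, since a maximum of algebraic functions satisfies the product of their equations.
\end{proof}

\section{Proof of Theorem~\ref{thm:poles}}\label{se:path}

We name the vertices of the path by their rates $a,b,c,d$, and put $A=a+b$ and $C=c+d$. We first describe $\gamma$ by a linear system of functional equations. We then continue the solution of this system to complex rates, expand it in $\eps$, and locate the first appearance of each pole.

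\subsection{A Markov chain for the top of the heap}

Let
$$
x=\max(h_a,h_b)-\max(h_b,h_c),\qquad y=\max(h_c,h_d)-\max(h_b,h_c).
$$
Observe that $\max(x,y)\geq0$. Pieces at $a$, $b$, $c$ and $d$ send $(x,y)$ to
$$
(x+1,\,y),\qquad (0,\,y-x^+-1),\qquad (x-y^+-1,\,0),\qquad (x,\,y+1),
$$
respectively. The word $bcb$ sends every state to $(0,-1)$, so the chain has a single recurrent class, which is positive recurrent. All probabilities below refer to its stationary law. A bar denotes the mirror image of a quantity under the exchanges $a\leftrightarrow d$, $b\leftrightarrow c$, $x\leftrightarrow y$.

A piece at $a$ raises $H$ exactly when $x\geq y$, and a piece at $b$ does so exactly when $x^+\geq y$. Hence
\begin{equation}\label{eq:gamma}
\gamma=\alpha+\bar\alpha,\qquad\text{where}\quad \alpha=a\,\IP(x\geq y)+b\,\IP(x^+\geq y).
\end{equation}
Let $S=x^+-y$ and $n_i=\IP(S\geq i)$, and define
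\begin{align*}
n(u)&=\sum_{i\geq1}n_iu^{i-1}, & M(u)&=n_0u+u^2n(u),\\
\rho(u)&=\frac d{\sigma-au}, & \kappa(u)&=\sigma u-au^2-d.
\end{align*}
The zeros of $\kappa$ are the fixed points of $\rho$.

\begin{lemm}\label{le:system}
We have $\IP(S=i)\leq(A/d)^i$ for $i\geq0$. For $|u|<1$, the equations
\begin{align}
(1-u)(Au-C)\,n(u)&=\alpha u+\bar\alpha-C+bc\,\frac{M(\rho(u))-M(u)}{\kappa(u)},\label{eq:main}\\
C\bar n_0-\bar\alpha&=b\,M(\rho(0))\label{eq:boundary}
\end{align}
hold, as do their mirror images.
\end{lemm}

\begin{proof}
Let $T=x-y^+$, and put $p_i=\IP(T\geq i)$ and $e_i=\IP(x=i,\ y<0)$. Let $p(u)=\sum_{i\geq1}p_iu^{i-1}$ and $e(u)=\sum_{i\geq0}e_iu^i$. Since $\max(x,y)\geq0$, we have $\IP(x\geq y)=p_0=n_0-\bar e_0$ and $\IP(x>y)=n_1=p_1+e_0$. Therefore
\begin{equation}\label{eq:constants}
\alpha=ap_0+bn_0=An_0-a\bar e_0,\qquad C-\bar\alpha=cp_1+dn_1=Cp_1+de_0.
\end{equation}

If $y<0$, then the most recent piece at $b$ or $c$ fell at $b$. Let $k$ be the number of pieces at $d$ since then; the number of pieces at $a$ since then is $x$. Reading the word backwards and weighting by $u^x$, these histories have total weight $b\rho(u)^k/(\sigma-au)$. The value of $S$ just before the piece at $b$ is independent of the history and has the stationary law, and $y<0$ exactly when this value is at least $k$. Summing over $k$,
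\begin{equation}\label{eq:e}
d\,e(u)=b\,M(\rho(u)).
\end{equation}
The mirror image of \eqref{eq:constants} gives $C\bar n_0-\bar\alpha=de_0$, so \eqref{eq:boundary} is the case $u=0$.

A piece at $b$ increases $S$ by one, as does a piece at $a$ when $x\geq0$. A piece at $d$ decreases $S$ by one, and a piece at $c$ replaces $S$ by $(T-1)^+$. For $i\geq1$, stationarity of the event $S\geq i$ gives
$$
A(n_{i-1}-n_i)-a\bar e_0\mathbf 1_{i=1}=d(n_i-n_{i+1})+c(n_i-p_{i+1}).
$$
As $T\leq S$, the last term is nonnegative, which proves the bound on $\IP(S=i)$. Multiplying by $u^i$, summing, and using \eqref{eq:constants}, we obtain
\begin{equation}\label{eq:n}
(\kappa-bu^2)\,n=cp+\alpha u+\bar\alpha-C.
\end{equation}

Similarly, a piece at $a$ increases $T$ by one. A piece at $c$ decreases $T$ by one, as does a piece at $d$ when $y\geq0$. A piece at $b$ makes $T$ nonpositive. Thus for $i\geq1$,
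$$
a(p_{i-1}-p_i)=C(p_i-p_{i+1})-de_i+bp_i.
$$
Summing as before and using \eqref{eq:e},
\begin{equation}\label{eq:p}
(\kappa-c)\,p=\alpha u+\bar\alpha-C-bn_0u+b\,M(\rho(u)).
\end{equation}
Subtracting \eqref{eq:n} from \eqref{eq:p} gives $\kappa\cdot(p-n)=b\big(M(\rho(u))-M(u)\big)$. Use this to eliminate $p$ from \eqref{eq:n}. Since $\kappa-bu^2-c=(1-u)(Au-C)$, the result is \eqref{eq:main}.
\end{proof}

\subsection{Continuation to complex rates}

From now on $d=1$. Let $\mathcal B_r$ be the Banach space of bounded holomorphic functions on $|u|<r$.

\begin{lemm}\label{le:continuation}
For $(a,b,c)\in\IC^3$ near $(\frac1{10},0,0)$, the four equations of Lemma~\ref{le:system} have a unique solution
$$
(n,\bar n,\alpha,\bar\alpha,n_0,\bar n_0)\in\mathcal B_2\times\mathcal B_{1/2}\times\IC^4,
$$
which depends holomorphically on $(a,b,c)$. For positive rates, it is the solution given by the stationary law.
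\end{lemm}

\begin{proof}
Near the base point, $\rho$ maps the closed disc $|u|\leq2$ into its interior. In this disc $\kappa$ has just one zero, which is simple, close to $1$, and fixed by $\rho$. By the maximum principle, $M\mapsto(M\circ\rho-M)/\kappa$ is a bounded operator on $\mathcal B_2$, holomorphic in the rates. The same holds for its mirror image on $\mathcal B_{1/2}$, where the zero is close to $\frac1{10}$. The equations are therefore an inhomogeneous linear system whose operator, with values in $\mathcal B_2\times\mathcal B_{1/2}\times\IC^2$, is holomorphic in the rates.

At the base point, this operator sends the unknowns to
$$
(1-u)(au-1)n-\alpha u-\bar\alpha,\quad (1-u)(u-a)\bar n-\bar\alpha u-\alpha,\quad \bar n_0-\bar\alpha,\quad an_0-\alpha .
$$
Given any target, evaluating the first entry at $1$ and the second at $a$ determines $\alpha+\bar\alpha$ and $\alpha+a\bar\alpha$, and hence $\alpha$ and $\bar\alpha$. Division then gives unique $n\in\mathcal B_2$ and $\bar n\in\mathcal B_{1/2}$, and the last two entries give $\bar n_0$ and $n_0$. The operator is thus invertible at the base point, and so also nearby.

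For the stationary law, $n$ lies in $\mathcal B_2$ by the bound in Lemma~\ref{le:system}, and $\bar n$ lies in $\mathcal B_{1/2}$ because its coefficients are probabilities.
\end{proof}

By \eqref{eq:gamma}, the function $\alpha+\bar\alpha$ is the holomorphic extension claimed in Theorem~\ref{thm:poles}.

\subsection{A $q$-difference system}

Set $a=q$, $b=\eps$ and $c=-\eps$, so that $\sigma=1+q$, $A=q+\eps$ and $C=1-\eps$. Then
$$
\kappa(u)=-(1-u)(1-qu),\qquad \bar\kappa(qu)=q\kappa(u),\qquad \bar\rho(qu)=q\rho(u).
$$
We use the coordinate
$$
t=\frac{1-u}{1-qu},\qquad u=\frac{1-t}{1-qt},
$$
in which $\rho$ is the map $t\mapsto qt$, and the point $u=\rho(0)$ is $t=q$. Define
$$
F(t)=M(u),\qquad \widetilde F(t)=\bar M(qu)/q,\qquad \mu=n_0-\alpha/A,\qquad \bar\mu=\bar n_0-\bar\alpha/C.
$$
The coefficients on the left side of \eqref{eq:main} and of its mirror image at $qu$ are
$$
(1-u)(Au-C)=-\frac{(1-q)\,g(t)}{(1-qt)^2},\qquad (1-qu)(Cqu-A)=-\frac{q(1-q)\,\tilde g(t)}{(1-qt)^2},
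$$
where
$$
g=(1-q-2\eps)t+(1+q)\eps t^2,\qquad \tilde g=(1-q-2\eps)t+(1+q^{-1})\eps .
$$
Solving those two equations for $n$ and $\bar n$, and substituting in the definitions of $M$ and $\bar M$, we obtain
\begin{equation}\label{eq:qsystem}
\begin{aligned}
g\cdot(F-\mu u)&=Q+\eps^2\,W(t)\,\frac{F(t)-F(qt)}t,\\
\tilde g\cdot(\widetilde F-\bar\mu u)&=\widetilde Q+\eps^2\,W(t)\,\frac{\widetilde F(t)-\widetilde F(qt)}t.
\end{aligned}
\end{equation}
Here $W=(1-t)^2(1-qt)^2/(1-q)^3$ and
\begin{align*}
Q&=\frac{1-t}{1-q}\left[\frac{C\alpha}{A}(1-qt)-\Big(\frac{\sigma\alpha}A+\bar\alpha-C\Big)(1-t)\right],\\
\widetilde Q&=\frac{1-t}{1-q}\left[\frac{A\bar\alpha}{qC}(1-qt)-\Big(\frac{\sigma\bar\alpha}C+\alpha-A\Big)(1-t)\right].
\end{align*}
Equation \eqref{eq:boundary} and its mirror image become
\begin{equation}\label{eq:closure}
C\bar\mu=\eps F(q),\qquad A\mu=-q\eps\widetilde F(q).
\end{equation}
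Since $Q(0)=(C-\gamma)/(1-q)$, setting $t=0$ in the first equation of \eqref{eq:qsystem} gives
\begin{equation}\label{eq:gammaF}
\gamma=C+\eps^2F'(0)/(1-q).
\end{equation}

We first solve \eqref{eq:qsystem} with $\mu$ and $\bar\mu$ regarded as given. Let $\Lambda=\IC[q,q^{-1},(1-q)^{-1}]$, and let $\mathcal R$ be the free $\Lambda$-module of rational functions with basis
$$
t^i\quad(i\geq0)\qquad\text{and}\qquad f_k=\frac1{1-q^kt}\quad(k\geq1).
$$
It contains $u=q^{-1}+(1-q^{-1})f_1$. It is closed under the operations sending $f$ to $tf$, to $(f-f(0))/t$, and to $f(qt)$.

\begin{lemm}\label{le:formal}
For given power series $\mu$ and $\bar\mu$ in $\eps$, the system \eqref{eq:qsystem} has a unique solution $(F,\widetilde F,\alpha,\bar\alpha)$ in formal power series in $\eps$ whose coefficients are regular at $t=0$. It has the form
\begin{align*}
F&=\mu u+\eps^2(F_0+\mu F_1+\bar\mu F_2),\\
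\widetilde F&=\bar\mu u+\frac{1-t}{1-q}+\eps^2(\widetilde F_0+\mu\widetilde F_1+\bar\mu\widetilde F_2),
\end{align*}
where $F_j,\widetilde F_j\in\mathcal R[[\eps]]$ do not depend on $\mu$ or $\bar\mu$.
\end{lemm}

\begin{proof}
We solve order by order in $\eps$. Both $g$ and $\tilde g$ equal $(1-q)t$ modulo $\eps$. The linear part of $(Q(0),\widetilde Q(0))$ in $(\alpha,\bar\alpha)$ is, modulo $\eps$,
$$
-\frac1{1-q}\,(\alpha+\bar\alpha,\ \alpha+q\bar\alpha),
$$
which is invertible over $\Lambda$. At each order, setting $t=0$ therefore determines the new coefficients of $\alpha$ and $\bar\alpha$. Division by $(1-q)t$ then determines those of $F$ and $\widetilde F$. These steps preserve $\Lambda$ and $\mathcal R$, and by linearity the solution is an affine function of $\mu$ and $\bar\mu$.

If the terms containing $W$ are deleted, then
$$
\alpha=0,\qquad\bar\alpha=C,\qquad F=\mu u,\qquad\widetilde F=\bar\mu u+\frac{1-t}{1-q}
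$$
is an exact solution. Those terms are divisible by $\eps^2$, which gives the stated form.
\end{proof}

The proof divides only by $q$ and $1-q$, so it applies equally to each numerical value of $q$ near $\frac1{10}$. Lemma~\ref{le:formal} thus describes the Taylor expansion in $\eps$ of the solution in Lemma~\ref{le:continuation}. It does so first near $u=1$, and then throughout $|u|<2$ by analytic continuation.

\begin{lemm}\label{le:residues}
The coefficient of $f_k$ in $F$ is $\mu\,\eps^{2k-2}\theta_k$, and its coefficient in $\widetilde F$ is $\bar\mu\,\eps^{2k-2}\tilde\theta_k$, where $\theta_k,\tilde\theta_k\in\Lambda[[\eps]]$ have the same constant term
$$
\Theta_k=(1-q^{-1})\prod_{j=2}^k\frac{-q^{2j}\,W(q^{-j})}{1-q}.
$$
For $\ell\geq3$, the function $\Theta_{\ell-1}$ does not vanish at any primitive $\ell$th root of unity.
\end{lemm}

\begin{proof}
Let $c_k$ be the coefficient of $f_k$ in $F$. Multiplication by a polynomial in $t$ multiplies the coefficient of $f_k$ by the value of that polynomial at $q^{-k}$. Each $g(q^{-k})$ is a unit of $\Lambda[[\eps]]$, with constant term $(1-q)q^{-k}$.

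Since $W(q^{-1})=0$, the first equation of \eqref{eq:qsystem} gives $c_1=(1-q^{-1})\mu$. For $k\geq2$ it gives
$$
g(q^{-k})\,c_k=\eps^2q^k\,W(q^{-k})\,(c_k-c_{k-1}),
$$
and the formula for $c_k$ follows by induction. The argument for $\widetilde F$ is the same, and yields the same constant terms because $\tilde g\equiv g$ modulo $\eps$. Finally, $W(q^{-j})$ vanishes only if $q^j=1$ or $q^{j-1}=1$. Neither occurs at a primitive $\ell$th root of unity when $2\leq j\leq\ell-1$.
\end{proof}

\subsection{Poles at roots of unity}

It remains to impose \eqref{eq:closure}. This requires evaluating at $t=q$, and $f_k(q)=1/(1-q^{k+1})$ is the only source of new denominators.

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Let $X$ be the coefficient of $\mu$ in $F(q)$, and $Y$ the coefficient of $\bar\mu$ in $\widetilde F(q)$. By Lemma~\ref{le:formal}, both are series in $\eps$ with constant term $1/(1+q)$. By Lemma~\ref{le:residues},
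\begin{equation}\label{eq:XY}
X-\sum_{k\geq1}\frac{\eps^{2k-2}\theta_k}{1-q^{k+1}}\in\Lambda[[\eps]],\qquad
Y-\sum_{k\geq1}\frac{\eps^{2k-2}\tilde\theta_k}{1-q^{k+1}}\in\Lambda[[\eps]].
\end{equation}
The same lemma shows that no $f_k$ occurs in $F_0$, $F_2$, $\widetilde F_0$ or $\widetilde F_1$. Hence \eqref{eq:closure} reads
\begin{align*}
C\bar\mu&=\eps\big(X\mu+\eps^2(m_1+m_2\bar\mu)\big),\\
A\mu&=-q\eps\big(1+Y\bar\mu+\eps^2(m_3+m_4\mu)\big),
\end{align*}
with all $m_j\in\Lambda[[\eps]]$.

Regard $X$ and $Y$ for the moment as indeterminates. These two equations have a unique solution in $\Lambda[X,Y][[\eps]]$. We find successively that $\mu=-\eps+O(\eps^2)$, that $\bar\mu=-\eps^2X+O(\eps^3)$, and that
$$
\mu=\frac{-q\eps\,(1+\eps^2m_3+Y\bar\mu)}{A+q\eps^3m_4}=m_5+\eps^3XY+O(\eps^4)
$$
for some $m_5\in\Lambda[[\eps]]$. Since $du/dt=q-1$ at $t=0$, Equation~\eqref{eq:gammaF} and Lemma~\ref{le:formal} give
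$$
\gamma=C-\eps^2\mu+\eps^4(m_6+m_7\mu+m_8\bar\mu),
$$
again with $m_j\in\Lambda[[\eps]]$. Combining these expressions,
\begin{equation}\label{eq:final}
\gamma=\Phi-\eps^5XY+\eps^6\,\Psi(X,Y),\qquad \Phi\in\Lambda[[\eps]],\quad\Psi\in\Lambda[X,Y][[\eps]].
\end{equation}
Substituting the series \eqref{eq:XY} shows that every $\gamma_n$ is a rational function of $q$.

Now let $\zeta$ be a primitive $\ell$th root of unity, with $\ell\geq3$. The least $k\geq1$ with $\zeta^{k+1}=1$ is $\ell-1$. By \eqref{eq:XY}, the coefficients of $\eps^j$ in $X$ and $Y$ are regular at $\zeta$ for $j<2\ell-4$. For $j=2\ell-4$, both coefficients differ from $\Theta_{\ell-1}/(1-q^\ell)$ by functions regular at $\zeta$.

The coefficient of $\eps^{2\ell+1}$ in $\eps^6\Psi(X,Y)$ involves only coefficients of $X$ and $Y$ of order at most $2\ell-5$, so it is regular at $\zeta$. It follows from \eqref{eq:final} that
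$$
\gamma_{2\ell+1}(q)+\frac{2\,\Theta_{\ell-1}(q)}{(1+q)(1-q^\ell)}
$$
is regular at $\zeta$. Since $\Theta_{\ell-1}(\zeta)\neq0$ by Lemma~\ref{le:residues}, the function $\gamma_{2\ell+1}$ has a pole at $\zeta$.
\end{proof}

\end{document}
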